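# A short proof of the Cameron–Praeger theorem on flag-transitive, point-imprimitive designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron and Praeger build a design from a resolvable design, a symmetric design and a transversal design. They determine its parameters and its partition-preserving automorphisms, and characterise when these act flag-transitively. We derive all of this from one observation: the intersections of the blocks with the point classes form a disjoint union of copies of the transversal design. We also give a computer-free proof of their result on the sporadic 2-(1408,336,80) design, including its full automorphism group, and show explicitly that this design arises from their construction.

## 1. The results

### The construction

As in [2], designs are finite, blocks are subsets of the point set, and automorphisms are permutations of the points. Maps in permutation groups act on the right. The ingredients are:

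- A resolvable 2-$(v_0,k_0,\lambda_0)$ design $\mathcal D_0=(\Delta_0,\mathcal L_0)$, with a resolution $\mathcal P_0$ into $r$ parallel classes of $s$ blocks each. Thus $v_0=sk_0$.
- A symmetric 2-$(v_1,r,\lambda_1)$ design $\mathcal D_1=(\Delta_1,\mathcal L_1)$, with bijections $\psi_\beta:\mathcal P_0\to\beta$ for $\beta\in\mathcal L_1$, such that
$$\text{for all }P\in\mathcal P_0\text{ and }j\in\Delta_1,\text{ exactly one }\beta\text{ has }\psi_\beta(P)=j.\tag{1}$$
- A transversal design $\mathcal D_2=(\mathcal L_0,\mathcal L_2)$ whose groups are the parallel classes. Each block has $k_2\ge2$ points, at most one in each group. Two points in different groups lie in $\lambda_2\ge1$ blocks.

Each point of $\mathcal D_2$ lies in $r_2=(r-1)s\lambda_2/(k_2-1)$ blocks, and there are $b_2=rsr_2/k_2$ blocks.

For $j\in\beta$, put $P(\beta,j)=\psi_\beta^{-1}(j)$. For $\gamma\in\mathcal L_2$, let $\gamma[\beta,j]\subseteq\Delta_0$ be the member of $\gamma$ in the class $P(\beta,j)$, or $\emptyset$ if there is none. The design $\mathcal D$ has point set $\Delta_0\times\Delta_1$ and blocks
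$$B_\beta(\gamma)=\bigcup_{j\in\beta}\gamma[\beta,j]\times\{j\}\qquad(\beta\in\mathcal L_1,\ \gamma\in\mathcal L_2).$$

Call the sets $\Delta_0\times\{j\}$ *fibres*. Let $G$ be the group of automorphisms of $\mathcal D$ that permute the fibres. Its elements have the form
$$g=(h_j)\sigma:\ (\delta,j)\mapsto(\delta^{h_j},j^\sigma).$$
Let $\operatorname{Aut}^*(\mathcal D_0)$ be the group of automorphisms of $\mathcal D_0$ preserving $\mathcal P_0$.

The following collects Theorems 3.2, 5.1 and 5.4 and Lemmas 5.2 and 5.3 of [2]. References to [2] follow its arXiv version.

**Theorem A (Cameron–Praeger).**

**(a)** *$\mathcal D$ is a 1-$(v_0v_1,k_0k_2,rr_2)$ design with $v_1b_2$ blocks. It is symmetric if and only if $r(r-1)s\lambda_2=k_0k_2(k_2-1)$. It is a 2-design if and only if $\lambda_1=\lambda_0(r-1)s/(k_2-1)$, and then $\lambda=\lambda_1\lambda_2$.*

**(b)** *Let $g=(h_j)\sigma\in G$. Then $\sigma\in\operatorname{Aut}(\mathcal D_1)$, each $h_j\in\operatorname{Aut}^*(\mathcal D_0)$, and*
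$$P(\beta,j)^{h_j}=P(\beta^\sigma,j^\sigma)\qquad(j\in\beta\in\mathcal L_1).\tag{2}$$
*If $\sigma=1$, each $h_j$ fixes every parallel class. For all $\beta,\gamma$, the set $\gamma'$ of non-empty sets $\gamma[\beta,j]^{h_j}$, $j\in\beta$, satisfies*
$$\gamma'\in\mathcal L_2,\qquad \gamma'[\beta^\sigma,j^\sigma]=\gamma[\beta,j]^{h_j}\quad(j\in\beta),\tag{3}$$
*and $B_\beta(\gamma)^g=B_{\beta^\sigma}(\gamma')$. Conversely, every element of $\operatorname{Aut}^*(\mathcal D_0)\wr\operatorname{Aut}(\mathcal D_1)$ satisfying (3) for all $\beta,\gamma$ lies in $G$.*

**(c)** *The stabiliser $G_\beta$ acts on $\mathcal D_2$ by automorphisms, where $g$ sends $\ell\in P(\beta,j)$ to $\ell^{h_j}$. In this action $g$ sends $\gamma$ to $\gamma'$, and the stabiliser of $\gamma$ is $G_{B_\beta(\gamma)}$.*

**(d)** *$G$ is flag-transitive on $\mathcal D$ if and only if all of the following hold:*

- *(i) $G$ is flag-transitive on $\mathcal D_1$;*
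- *(ii) each $G_j$, acting through $h_j$, is flag-transitive on $\mathcal D_0$;*
- *(iii) each $G_\beta$ is flag-transitive on $\mathcal D_2$;*
- *(iv) $G_{\beta,\gamma,j}$ is transitive on $\gamma[\beta,j]$ whenever this set is non-empty.*

The principal example in [2] is the following, apart from the last sentence.

**Theorem B.** *There is a flag-transitive, point-imprimitive symmetric 2-$(1408,336,80)$ design with full automorphism group $2^{12}{:}((3{\cdot}M_{22}){:}2)$. It arises from the construction above.*

### Previous proofs and what is new

The only previous proofs I know are those in [2]. There Theorem A is proved by calculation in the wreath product. The map in (c) is defined by its formula and then checked to be well defined, injective, block-preserving and multiplicative. The conditions in (d) are obtained by separate arguments with stabilisers. The design property and the automorphism group in Theorem B are verified in GAP.

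Camina and Zieschang [1] had earlier studied the intersections of blocks with the classes of an invariant partition. Their decomposition theorem, restated in [3], gives the necessity of (ii), and of (i) when $k_2=r$. It assumes flag-transitivity, and we do not use it.

This paper contributes three things.

1. **One lemma gives all of Theorem A.** The action in (c) becomes the restriction of an action to an invariant subset, so it needs no verification. Part (d) follows by forgetting entries of a flag.
2. **The lemma supplies a step missing in [2] when $k_2<r$.** The proof of Theorem 5.1 there deduces $\beta'=\beta^\sigma$ from a single equation $B_\beta(\gamma)^g=B_{\beta'}(\gamma')$ by letting $j$ range over $\beta$. But that block meets only $k_2$ of the $r$ fibres over $\beta$. The connectedness of $\mathcal D_2$ justifies the conclusion in general.
3. **Theorem B is proved by hand, with explicit bijections $\psi_\beta$.** Finding these was left open in [2, §8]. We use the Mathieu dual hyperoval in a form due to Yoshiara [6], and prove the properties we need.

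Section 2 is the complete proof of Theorem A and uses no outside results. Section 3 concerns only Theorem B.

## 2. Proof of Theorem A

A *cell* is a set $\ell\times\{j\}$ with $\ell\in\mathcal L_0$ and $j\in\Delta_1$. Let $\widehat{\mathcal D}$ be the incidence structure formed by the cells and the blocks of $\mathcal D$, with inclusion as incidence. For $\ell\in P\in\mathcal P_0$, put
$$\iota_\beta(\ell)=\ell\times\{\psi_\beta(P)\}.$$

**Lemma 1.** *The cells are exactly the non-empty intersections of blocks with fibres. The connected components of $\widehat{\mathcal D}$ are $v_1$ copies $C_\beta$ of $\mathcal D_2$, indexed by $\beta\in\mathcal L_1$. The isomorphism $\mathcal D_2\to C_\beta$ is $\ell\mapsto\iota_\beta(\ell)$, $\gamma\mapsto B_\beta(\gamma)$.*

*Proof.* By (1), every cell equals $\iota_\beta(\ell)$ for exactly one pair $(\beta,\ell)$. The block $B_\beta(\gamma)$ is the union of the cells $\iota_\beta(\ell)$ with $\ell\in\gamma$, and these lie in distinct fibres. So they are its non-empty intersections with fibres and, as all cells have equal size, the only cells it contains. Every cell occurs in a block, since $r_2\ge1$.

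Thus $\widehat{\mathcal D}$ is the disjoint union of the stated copies of $\mathcal D_2$. Each copy is connected, because $\mathcal D_2$ has at least two groups and any two points in different groups share a block. ∎

**Proof of (a).** By Lemma 1 there are $v_1b_2$ blocks, each made of $k_2$ cells of size $k_0$. Each point lies in $r$ cells, and each cell lies in $r_2$ blocks. This gives the 1-design parameters. Symmetry means $b_2=sk_0$, which is the stated equation.

Two points in one fibre lie in $\lambda_0$ common cells, hence in $\lambda_0r_2$ blocks. Two points in fibres $i\ne j$ lie in $\lambda_2$ blocks of $C_\beta$ for each $\beta\supseteq\{i,j\}$, hence in $\lambda_1\lambda_2$ blocks. Equating these numbers gives the 2-design condition.

**Proof of (b) and (c).** An element $g\in G$ permutes blocks and fibres, hence cells. So it acts on $\widehat{\mathcal D}$ and permutes the components.

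The cells of $C_\beta$ lie over exactly the points of $\beta$. Hence $\sigma$ preserves $\mathcal L_1$, and $C_\beta^{\,g}=C_{\beta^\sigma}$. The cells of $C_\beta$ over $j$ form the class $P(\beta,j)$, which gives (2). For fixed $j$, every parallel class is some $P(\beta,j)$, so (2) gives both assertions about $h_j$.

Identify $C_\beta$ and $C_{\beta^\sigma}$ with $\mathcal D_2$. Then $g:C_\beta\to C_{\beta^\sigma}$ becomes an automorphism of $\mathcal D_2$, sending $\ell\in P(\beta,j)$ to $\ell^{h_j}$ and therefore $\gamma$ to $\gamma'$. So $\gamma'\in\mathcal L_2$ and $B_\beta(\gamma)^g=B_{\beta^\sigma}(\gamma')$. Condition (3) is this statement read fibre by fibre, which also proves the converse.

The action in (c) is that of $G_\beta$ on its invariant component $C_\beta$. An element of $G$ fixing $B_\beta(\gamma)$ fixes the component containing it, so $G_{B_\beta(\gamma)}=G_{\beta,\gamma}$.

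**Proof of (d).** Given a surjection $X\to Y$ of $G$-sets, $G$ is transitive on $X$ if and only if it is transitive on $Y$ and each $G_y$ is transitive on the preimage of $y$.

A flag $(p,B)$ of $\mathcal D$ determines the cell $c$ with $p\in c\subseteq B$, the index $j$ of its fibre, and the index $\beta$ of its component. Apply the principle to the two surjections
$$(p,B)\longmapsto(c,B)\longmapsto\beta .$$
The preimage of $\beta$ under the second is the flag set of $C_\beta\cong\mathcal D_2$. The preimage of $(c,B)$ under the first is the point set of $c$. The stabiliser of $(c,B)$, for $B=B_\beta(\gamma)$, is $G_{\beta,\gamma,j}$. Therefore
$$G\text{ is flag-transitive}\iff G\text{ is transitive on }\mathcal L_1\text{, and (iii) and (iv) hold}.$$

Since (i) implies transitivity on $\mathcal L_1$, it remains to show that (i) and (ii) are necessary. For (i), use the surjection $(p,B)\mapsto(j,\beta)$ onto the flags of $\mathcal D_1$. For (ii), use $(p,B)\mapsto(p,c)\mapsto j$, where the pairs $(p,c)$ over $j$ are the flags of $\mathcal D_0$. ∎

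The proof of (d) applies unchanged to any subgroup of $G$.

**Example** ([2, §7]). Let $\Delta_0=\Delta_1=\mathbb F_2^n$ with $n\ge2$. Let the blocks of $\mathcal D_0$ be the affine hyperplanes, and let $P_u$ be the class with normal vector $u$. Take $\beta=\Delta_1\setminus\{b\}$ and $\psi_\beta(P_u)=u+b$. For each point $y$, let the hyperplanes missing $y$ form a block of $\mathcal D_2$.

The blocks of $\mathcal D$ are then the translates of $\{(x,v):x\cdot v=1\}$, so $\mathcal D$ is the symplectic design $S^-(n)$. The group $\mathrm{GL}(n,2)$, acting naturally on $x$ and dually on $v$, is transitive on this block. Hence $2^{2n}{:}\mathrm{GL}(n,2)$ is flag-transitive and permutes the fibres.

## 3. Proof of Theorem B

Besides elementary algebra, we use one classical result, which identifies the Mathieu group.

**Witt's theorem** [5]. *There is a unique Steiner system $S(3,6,22)$. Its automorphism group is $M_{22}{:}2$, of order $22\cdot40320$.*

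### 3.1. Twenty-two subspaces

Let $F=\mathbb F_4=\{0,1,\omega,\omega^2\}$, and write $\bar a=a^2$. Regard $x\in F^3$ as the linear form $x_1e_1+x_2e_2+x_3e_3$ in indeterminates $e_1,e_2,e_3$. Let $U$ be the set of quadratic forms
$$Q=a_1e_1^2+a_2e_2^2+a_3e_3^2+z_1e_2e_3+z_2e_1e_3+z_3e_1e_2 .$$
Make $U$ a vector space by identifying $Q$ with $(z;w)\in F^6$, where
$$w=(a_1+\overline{z_2z_3},\ a_2+\overline{z_1z_3},\ a_3+\overline{z_1z_2}).$$
Scalar multiplication is the usual one, since $c^4=c$ in $F$. Addition is
$$Q\oplus Q'=Q+Q'+(z\times z')^2,\tag{4}$$
where the cross product is read as a linear form.

A product $xy$ of linear forms has $z=x\times y$. So the substitution $x\mapsto xM$, for $M\in\mathrm{SL}(3,4)$, sends $z$ to $zM^{-\top}$ and $z\times z'$ to $(z\times z')M$. By (4), $\mathrm{SL}(3,4)$ acts linearly on $U$. Its centre acts as the scalars $F^\times$.

Let $\tau$ be the linear map interchanging $z_1\leftrightarrow w_1$ and $z_2\leftrightarrow w_2$. Let $\kappa$ be conjugation of all coefficients. It is semilinear, normalises $\mathrm{SL}(3,4)$ and commutes with $\tau$. Put
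$$A_0=\langle \mathrm{SL}(3,4),\tau\rangle,\qquad A=A_0{:}\langle\kappa\rangle .$$

Let $I$ consist of $\infty$ and the 21 points $\langle x\rangle$ of $\mathrm{PG}(2,4)$. Define
$$X_\infty=\{y^2:y\in F^3\}=\{z=0\},\qquad X_x=\{xy:y\in F^3\}.$$
Since $(x\times y)\times(x\times y')=\det(x,y,y')\,x$, each $X_x$ is closed under $\oplus$. So the $X_i$, $i\in I$, are 3-dimensional subspaces. They span $U$. By unique factorisation, $X_\infty\cap X_x=Fx^2$, and $X_x\cap X_y=Fxy$ for $\langle x\rangle\ne\langle y\rangle$. Consequently:

> **(H)** For each $i\in I$, the map $j\mapsto X_i\cap X_j$ is a bijection from $I\setminus\{i\}$ to the set of 1-dimensional subspaces of $X_i$.

This is a rewriting of Yoshiara's model of the Mathieu dual hyperoval. Its automorphism group, and the existence of a common complement to the $X_i$, are treated in [6]. We verify directly what we need.

**Lemma 2.**

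*(a) $A$ permutes the $X_i$, and $A_0$ is 2-transitive on them.*

*(b) Every non-zero $\mathrm{SL}(3,4)$-submodule of $U$ contains $X_\infty$. Hence $U$ and its dual $U^*$ are irreducible $A_0$-modules.*

*(c) The linear map $\pi(z;w)=w+\omega z$ restricts to an isomorphism $X_i\to F^3$ for every $i$.*

*Proof.* (a) Both $\mathrm{SL}(3,4)$ and $\kappa$ fix $X_\infty$ and permute the $X_x$, the former transitively. The map $\tau$ interchanges $X_\infty$ with $X_{e_3}=\{z_3=w_1=w_2=0\}$.

For any other $X_x$ we may assume $x_2\ne0$, by the symmetry between the subscripts 1 and 2. We have
$$\begin{aligned}
x^2&=(0,0,0;\ \bar x_1,\bar x_2,\bar x_3),&
xe_1&=(0,x_3,x_2;\ x_1+\overline{x_2x_3},0,0),\\
xe_2&=(x_3,0,x_1;\ 0,x_2+\overline{x_1x_3},0),&
xe_3&=(x_2,x_1,0;\ 0,0,x_3+\overline{x_1x_2}).
\end{aligned}$$
Put $y=(\bar x_2,\ \bar x_1,\ \bar x_3+x_1x_2)$. These formulas show that $\tau$ maps the basis $x^2,\ xe_3,\ xe_1$ of $X_x$ to $ye_3,\ y^2,\ \bar x_2\,ye_2$. So it maps $X_x$ to $X_y$. This proves (a).

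(b) The substitutions $e_2\mapsto e_2+be_1$, $e_3\mapsto e_3+ce_1$ form a 2-group, which fixes some $Q\ne0$ in any non-zero submodule. The second substitution changes the polynomial $Q$ by
$$a_3c^2e_1^2+ce_1(z_1e_2+z_2e_1).$$
This vanishes for all $c\in F$, so $a_3=z_1=z_2=0$. Likewise $a_2=z_3=0$. Thus $Q=a_1e_1^2$, whose $\mathrm{SL}(3,4)$-orbit is $X_\infty\setminus\{0\}$. By (a), a non-zero $A_0$-submodule therefore contains every $X_i$.

(c) We must show that $w=\omega z$ holds for no non-zero $Q\in X_i$. Such a $Q$ would be a product $xy$ with $z=x\times y\ne0$. Since $x\cdot z=0$, the polynomial $Q$ vanishes at $(e_1,e_2,e_3)=z$. Substituting $a_1=\omega z_1+\overline{z_2z_3}$, and similarly $a_2$ and $a_3$, gives
$$0=\omega(z_1^3+z_2^3+z_3^3)+\bigl(z_1z_2z_3+\overline{z_1z_2z_3}\bigr).$$
Both brackets lie in $\mathbb F_2$, so both vanish. Hence exactly two coordinates of $z$ are non-zero, say $z_1$ and $z_2$.

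The substitution $(e_1,e_2,e_3)=(z_1\xi,\ 0,\ \overline{z_1z_2}\,\eta)$ now turns $Q$ into $\omega\xi^2+\xi\eta+\eta^2$. This is irreducible over $F$, contradicting $Q=xy$. ∎

### 3.2. The design

The points of $\mathcal S$ are the pairs $(f,i)$ with $i\in I$ and $f\in X_i^*$, the dual space of $X_i$. Define a symmetric relation by
$$(f,i)\sim(f',j)\iff i\ne j\ \text{ and }\ f=f'\text{ on }X_i\cap X_j .$$
The blocks are the sets $B(f',j)=\{p:p\sim(f',j)\}$. We call $j$ the *type* of this block. It is the index of the only fibre that the block misses.

**$\mathcal S$ arises from the construction.** Use $\pi$ to identify every $X_i^*$ with $\Delta_0=(F^3)^*$. Take the following ingredients.

- $\mathcal D_0$ is the 2-$(64,16,5)$ design of affine planes of $\Delta_0$. For each point $\langle u\rangle$ of $\mathrm{PG}(2,4)$, the four planes $\{f:f(u)=a\}$, $a\in F$, form a parallel class $P_u$.
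- $\mathcal D_2$ is the dual of $\mathcal D_0$. Its blocks are the sets $\gamma_f$ of planes through a point $f$, so $k_2=21$ and $\lambda_2=4$.
- $\mathcal D_1$ is the 2-$(22,21,20)$ design on $I$, and
$$\psi_{I\setminus\{j\}}(P_u)=i\iff\pi(X_i\cap X_j)=\langle u\rangle .$$

Property (H) for $X_j$ says that this defines a bijection, and (H) for $X_i$ gives (1). By definition, $B_{I\setminus\{j\}}(\gamma_f)=B(f,j)$. So Theorem A(a) shows that $\mathcal S$ is a symmetric 2-$(1408,336,80)$ design.

The array $\bigl(\pi(X_i\cap X_j)\bigr)$, with a 22nd symbol on the diagonal, is a symmetric Latin square. Interchanging the roles of columns and symbols gives a Latin square of the kind asked for in [2, §8].

**$\mathcal S$ is flag-transitive.** The group $A$ acts naturally on the points, and $t\in U^*$ acts by $(f,i)\mapsto(f+t|_{X_i},i)$. Both actions preserve $\sim$, and they are faithful because the $X_i$ span $U$. The group $A$ preserves the set of points $(0,i)$, whereas no non-zero $t$ does. So $U^*{:}A\le\operatorname{Aut}(\mathcal S)$.

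If $(f,i)\sim(f',j)$, then $f$ and $f'$ have a common extension $t\in U^*$. This $t$ moves the corresponding flag to $\bigl((0,i),B(0,j)\bigr)$. By Lemma 2(a), $U^*{:}A_0$ is flag-transitive.

### 3.3. The full automorphism group

**Step 1: every automorphism permutes the fibres.** We show that two points lie in one fibre if and only if the blocks containing both have a third common point.

If the two points lie in one fibre, these blocks all contain the affine line joining them, which has four points.

Now let $p,q$ lie in fibres $i\ne m$. By (H), they lie on a block of each type $j\notin\{i,m\}$. Let $p'$ be a third point. If it lies in a third fibre $j$, a block of type $j$ misses it. Otherwise we may assume $p=(f,i)$ and $p'=(f',i)$. There are 16 indices $j\ne i$ with $f\ne f'$ on $X_i\cap X_j$. Choose one with $j\ne m$. A block of that type through $p$ and $q$ misses $p'$.

So $\operatorname{Aut}(\mathcal S)$ is the group $G$ of Theorem A, and it is point-imprimitive.

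**Step 2: $G$ and $A$ both induce $M_{22}{:}2$ on $I$.** For a 2-dimensional subspace $Z$ of $X_i$, call the 6-set
$$\{i\}\cup\{j\ne i:X_i\cap X_j\subseteq Z\}$$
a *hexad*. It consists of $i$ and the types of the blocks through $(f,i)$ and $(f',i)$, whenever $\ker(f-f')=Z$. So $G$ permutes the hexads.

A hexad contains $\infty$ in two cases. Either $i=\infty$ and $Z=\{y^2:y\in L\}$, or $i=\langle x\rangle$ and $Z=xL$ with $x\in L$. Here $L$ is a 2-dimensional subspace of $F^3$. In both cases the hexad consists of $\infty$ and the five points of the projective line $L$.

So every triple containing $\infty$ lies in exactly one hexad. By transitivity the hexads form an $S(3,6,22)$, and by Witt's theorem $G$ induces a subgroup of $M_{22}{:}2$. But $A$ is transitive on $I$, and $A_\infty$ induces at least $\mathrm{P\Sigma L}(3,4)$, of order $40320$. So $A$ already induces the whole group.

**Step 3: the kernel of $G$ on $I$ is $U^*{:}F^\times$.** Let $g$ lie in the kernel. By Theorem A(b), it fixes each parallel class of planes in fibre $i$. So it acts there as a dilatation $f\mapsto c_if+t_i$.

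Since $\sim$ is symmetric, the permutation induced by $g$ on the labels $(f,j)$ of the blocks is also an automorphism in the kernel. So it has the form $f\mapsto c_j'f+t_j'$. Preservation of incidence gives, for all $i\ne j$, that $c_i=c_j'$ and
$$t_i=t_j'\quad\text{on }X_i\cap X_j.\tag{5}$$
All the scalars are therefore equal, and we may assume that they are 1.

Let $T$ be the vector space of all families $(t,t')=(t_i,t_i')_{i\in I}$ satisfying (5). Let $T_0$ be the subspace where $t=t'$. Restriction embeds $U^*$ in $T_0$, and we must show that $T=U^*$.

Fix distinct $a,b,c\in I$. We claim that a member of $T$ is determined by $t_a',t_b',t_c'$. Suppose these vanish. For each of the 16 indices $i$ outside the hexad through $a,b,c$, the intersections of $X_i$ with $X_a,X_b,X_c$ span $X_i$, so $t_i=0$. Each $t_j'$ then vanishes on at least 15 of the 1-dimensional subspaces of $X_j$, whereas a non-zero functional vanishes on only five. So $t'=0$, and then $t=0$.

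Hence $\dim T\le9$. In $T_0$, the functionals $t_a',t_b',t_c'$ must also agree on the three pairwise intersections. These conditions are independent by (H), so $\dim T_0\le6$. Thus $T_0=U^*$.

Finally, $(t,t')\mapsto(t+t',t+t')$ is a homomorphism $T\to T_0$ of $A_0$-modules, with kernel $T_0$. Its image has dimension at most 3, so it is zero by Lemma 2(b). Therefore $T=T_0=U^*$.

**Conclusion.** Steps 1–3 give $\operatorname{Aut}(\mathcal S)=U^*{:}A$ and $A/F^\times\cong M_{22}{:}2$. The subgroup $A_0/F^\times$ has index 2, so it is $M_{22}$. The central extension $A_0$ does not split, because $F^\times$ lies in the perfect subgroup $\mathrm{SL}(3,4)$. Hence $A_0=3{\cdot}M_{22}$ and
$$\operatorname{Aut}(\mathcal S)=2^{12}{:}\bigl((3{\cdot}M_{22}){:}2\bigr).\qquad∎$$

**Remark.** $\mathcal S$ is the design of [2, §8]. That design is defined from an irreducible 6-dimensional $F$-module $V$ for $3{\cdot}M_{22}$ and a 3-dimensional submodule $W$ for $H=\mathrm{SL}(3,4)$. Its points are the cosets of $WH$ in $V{:}(3{\cdot}M_{22})$, and its blocks are the images of the $WH$-orbit of length 336.

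The module is unique up to field conjugation [4], so we may take $V=U^*$. By Lemma 2(b), $W$ is the annihilator of $X_\infty$. Then $WH$ is the stabiliser in $U^*{:}A_0$ of both the point $(0,\infty)$ and the block $B(0,\infty)$. By flag-transitivity, this block is the orbit in question.

## References

1. A. R. Camina and P.-H. Zieschang, On the normal structure of flag transitive automorphism groups of 2-designs, *J. London Math. Soc.* (2) **41** (1990), 555–564.
2. P. J. Cameron and C. E. Praeger, Constructing flag-transitive, point-imprimitive designs, *J. Algebraic Combin.* **43** (2016), 755–769; arXiv:1408.6598.
3. M. Galici and A. Montinaro, The flag-transitive and point-imprimitive symmetric $(v,k,\lambda)$ designs with $v<100$, arXiv:2510.25360.
4. C. Jansen, K. Lux, R. Parker and R. Wilson, *An Atlas of Brauer Characters*, Oxford University Press, 1995.
5. E. Witt, Die 5-fach transitiven Gruppen von Mathieu, and Über Steinersche Systeme, *Abh. Math. Sem. Univ. Hamburg* **12** (1938), 256–264 and 265–275.
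6. S. Yoshiara, An elementary description of the Mathieu dual hyperoval and its splitness, *Innov. Incidence Geom.* **14** (2015), 81–110.
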